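\documentclass[10pt, oneside]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}
\setlist[enumerate, 1]{label=\upshape (\arabic*)}
\setlist{leftmargin=2.5em}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xpl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand*{\maps}{\colon}
\newcommand*{\cat}[1]{\mathbf{#1}}
\newcommand*{\Spec}[1]{\mathsf{S}#1}
\newcommand*{\Thr}[1]{\mathsf{T}#1}
\newcommand*{\Lim}[1]{\mathsf{L}\cat{#1}}
\newcommand*{\diam}{\operatorname{diam}}
\newcommand*{\eps}{\varepsilon}

\title[Fra\"iss\'e Limits of Relations between Graphs]{Fra\"iss\'e Limits of Relations between Finite Graphs: Uniqueness and recognition}
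\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barto\v{s}, Bice and Vignati attach a compact $\mathsf T_1$ space, the spectrum, to a sequence of finite graphs and relations. By their Fra\"iss\'e theorem, all lax-Fra\"iss\'e sequences in a directed category have the same spectrum, provided that the category has amalgamation and enough edge-witnessing and star-refining morphisms.

We prove a uniqueness theorem with none of these hypotheses. In any category of graphs and co-bijective relations, the spectra of lax-Fra\"iss\'e sequences have the same Hausdorff reflection, and if one of them is Hausdorff then they are all homeomorphic. The passage to the reflection cannot be avoided. The limit exists already when diagrams can be amalgamated up to a bounded graph distance. For full categories we also prove a converse. It implies that every sequence of paths whose spectrum is the pseudoarc is lax-Fra\"iss\'e, which answers a question of the same authors.
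\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Many canonical compacta are canonical because they are the typical outcome of refining finite combinatorial patterns. Irwin and Solecki \cite{IS} made this precise by presenting the pseudoarc as a quotient of the projective Fra\"iss\'e limit of finite paths, and the Menger curve \cite{PS} is one of many continua which have since been treated in the same way. There is also an approximate theory, due to Kubi\'s \cite{KubisMetric} and Barto\v{s} and Kubi\'s \cite{BK}, in which the building blocks carry metrics and diagrams commute up to arbitrarily small errors.

A third approach was introduced by Barto\v{s}, Bice and Vignati \cite{BBV0, BBV}, who keep the finite graphs but allow the morphisms to be relations. A sequence of graphs then describes a sequence of open covers of a compact $\mathsf T_1$ space, its \emph{spectrum}. Their main result \cite[Theorem~4.34]{BBV} concerns a directed category $\cat C$ of co-bijective relations which has amalgamation, and in which every graph is the codomain both of an edge-witnessing and of a star-refining morphism. It says that $\cat C$ has a Fra\"iss\'e sequence and that all lax-Fra\"iss\'e sequences in $\cat C$ have the same spectrum, which is metrizable. Bice and Malicki \cite{BM} and Malicki \cite{Mal} went on to use this framework, with weaker forms of absorption and amalgamation, to study homeomorphisms of metrizable compacta.

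The Fra\"iss\'e theorem of \cite{BBV} leaves two natural questions.
\begin{enumerate}
\item\label{q1} Which of its hypotheses are needed for the limit to be well defined, and what survives if all of them are dropped?
\item\label{q2} Is there a converse? That is, can a lax-Fra\"iss\'e sequence be recognised from its spectrum?
\end{enumerate}
Question~\ref{q2} is answered in \cite{BBV} for the Cantor space, the arc, the circle and two fans, each time by an argument specific to the example. It is left open for the pseudoarc in \cite[\S6.2]{BBV}.

Our answer to Question~\ref{q1} is that \emph{no hypothesis is needed for the Hausdorff reflection of the spectrum to be unique}. Moreover, if a single lax-Fra\"iss\'e sequence has a Hausdorff spectrum $X$, then $X$ is the spectrum of every lax-Fra\"iss\'e sequence, and of comeagre many sequences in $\cat C$ (Corollary~\ref{NoHypotheses}). For full categories, the answer to Question~\ref{q2} turns out to be positive exactly when $\cat C$ has lax-amalgamation (see Proposition~\ref{Recognition} for the precise statement). The paper is arranged as follows.

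Section~\ref{s.prelim} fixes notation and lists the facts about spectra that we take from \cite{BBV}.

In Section~\ref{s.realisation} we attach to every sequence a metrizable compactum, its \emph{realisation}, which extends the quotient construction of \cite{IS}. Under a mild faithfulness condition it is the Hausdorff reflection of the spectrum.

Section~\ref{s.Fraisse} contains the Fra\"iss\'e theory. We introduce \emph{coarse} amalgamation, where diagrams commute only up to a fixed graph distance. Without star-refining morphisms there is in general no way to make this error smaller inside the category. The key point, in \S\ref{ss.uniqueness}, is that it still becomes negligible in the realisation. In \S\ref{ss.reduced} we show that edges which are never witnessed can simply be deleted, and \S\ref{ss.recognition} deals with Question~\ref{q2}. These results are collected in our main theorem, Theorem~\ref{Main}.

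Section~\ref{s.examples} begins with applications. We solve the pseudoarc problem (Theorem~\ref{Pseudoarc}). We then show that every directed full category with enough star-refining morphisms has a generic spectrum, which is the Cantor space or a finite disjoint union of points and pseudoarcs (Theorem~\ref{Classification}). We also obtain the Menger curve from a natural category which has no Fra\"iss\'e sequence. The remaining examples concern sharpness. If only the star-refinement hypothesis is removed from \cite[Theorem~4.34]{BBV}, lax-Fra\"iss\'e sequences can have continuum many different spectra (Theorem~\ref{ManySpectra}). Furthermore, neither the existence of a lax-Fra\"iss\'e sequence nor the uniqueness of its spectrum is a Borel property of the category (Theorem~\ref{NotBorel}), so no amalgamation condition can characterise either of them. Section~\ref{s.concluding} records what we have not settled.

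\section{Preliminaries: Morphisms, sequences, and the spectrum}\label{s.prelim}

We use the terminology of \cite{BBV}. As long compositions will be common, we denote relations by letters and compose them by juxtaposition.

\subsection{Graphs and morphisms}

A \emph{graph} is a non-empty finite set with a reflexive symmetric edge relation $\sqcap$. The path distance between two vertices is denoted by $d(p,q)$; it is $\infty$ if they lie in different components. If $f$ is a relation from $H$ to $G$ and $v\in H$, then $f(v)\subseteq G$ is the set of vertices related to $v$. The category $\cat B$ consists of all graphs and all relations $f\maps H\to G$ which are
\begin{itemize}
\item \emph{co-surjective}: $f(v)\neq\emptyset$ for every $v\in H$;
\item \emph{co-injective}: for every $p\in G$ there is $v\in H$ with $f(v)=\{p\}$;
\item \emph{edge-preserving}: if $v\sqcap w$, $p\in f(v)$ and $q\in f(w)$, then $p\sqcap q$.
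\end{itemize}
All morphisms in this paper belong to $\cat B$. A morphism $f\maps H\to G$ is
\begin{itemize}
\item \emph{edge-surjective} if, whenever $p\sqcap q$, there are $v\sqcap w$ with $p\in f(v)$ and $q\in f(w)$;
\item \emph{edge-witnessing} if this can always be achieved with $v=w$;
\item \emph{star-refining} if $\bigcap_{w\sqcap v}f(w)\neq\emptyset$ for every $v\in H$;
\item \emph{monotone} if $\{v:f(v)\cap A\neq\emptyset\}$ is connected for every connected $A\subseteq G$.
\end{itemize}
The edge-surjective morphisms form the category $\cat B\cap\cat E$. A morphism is monotone if and only if it is edge-surjective and preimages of vertices are connected \cite[Proposition~3.10]{BBV}. The star-refining morphisms form an \emph{ideal}, i.e.\ they are closed under composition with arbitrary morphisms on either side, and a morphism containing a star-refining one is star-refining \cite[Lemma~3.3 and Proposition~3.4]{BBV}.

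Throughout, $\cat C$ is a non-empty subcategory of $\cat B$. As in \cite{BBV}, it is understood to have countably many objects up to isomorphism in $\cat C$. It is \emph{directed} if any two objects receive morphisms from a common object. A class of morphisms is \emph{wide} in $\cat C$ if every object is the codomain of a morphism of $\cat C$ from that class.

For morphisms $f,f'\maps H\to G$ we put
\[
d(f,f')=\max_{v\in H}\,\min\{d(p,p'):p\in f(v),\ p'\in f'(v)\}.
\]

\begin{lemma}\label{Distance}
Let $f,f',f''\maps H\to G$ be morphisms.
\begin{enumerate}
\item\label{D1} $d(efu,ef'u)\leq d(f,f')$ for all morphisms $e$ and $u$ for which this makes sense.
\item\label{D2} $d(f,f)=0$, and $d$ does not increase when either argument is enlarged.
\item\label{D3} $d(f,f'')\leq d(f,f')+d(f',f'')+1$.
\item\label{D4} $d(p,p')\leq d(f,f')+2$ whenever $p\in f(v)$ and $p'\in f'(v)$.
\end{enumerate}
\end{lemma}
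\begin{proof}
For \ref{D1}, note that choosing an $e$-image of each vertex of a walk yields a walk. Part~\ref{D2} is clear. The other two parts hold because the image of a vertex is a clique.
\end{proof}

\subsection{The spectrum of a sequence}

A \emph{sequence} $\bar G=(G_n,g^m_n)$ consists of morphisms $g^m_n\maps G_n\to G_m$, for $m\leq n$, such that $g^n_n$ is the identity and $g^l_mg^m_n=g^l_n$. We order the disjoint union of the \emph{levels} $G_n$ by putting $q\leq p$ when $p\in g^m_n(q)$, and we write $p\wedge q$ if $p$ and $q$ have a common lower bound. The points of the \emph{spectrum} $\Spec{\bar G}$ are the minimal upwards closed sets which meet every level. Its topology is generated by the sets $p^\in=\{x\in\Spec{\bar G}:p\in x\}$. A \emph{thread} is a decreasing sequence $t\in\prod_nG_n$. Every vertex lies on a thread.

The next statement is contained in \cite[Theorem~2.7, Lemmas~4.3 and 4.14, Propositions~2.10, 4.5 and 4.19]{BBV}.

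\begin{prp}\label{Facts}
Let $\bar G$ be a sequence in $\cat B$.
\begin{enumerate}
\item\label{F1} $\Spec{\bar G}$ is a second-countable compact $\mathsf T_1$ space, and the sets $p^\in$ form a basis. Every subsequence of $\bar G$ has a homeomorphic spectrum.
\item\label{F2} Every point is the upwards closure of a thread, and the upwards closure of every thread contains a point.
\item\label{F3} The sets $p^\in$, for $p\in G_n$, cover $\Spec{\bar G}$, and each has a point lying in none of the others. Any given open cover is refined by this cover for all large $n$.
\item\label{F4} If $m<n$, $p\in G_m$ and $q\in G_n$, then $p\in g^m_n(q)$ if and only if $q^\in\subseteq p^\in$.
\item\label{F5} If $p,q\in G_n$, then $p^\in\cap q^\in\neq\emptyset$ if and only if $p\wedge q$, and this implies $p\sqcap q$.
\end{enumerate}
\end{prp}

The sequence is \emph{edge-faithful} if $\sqcap$ and $\wedge$ agree on every level.

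\section{The realisation of a sequence}\label{s.realisation}

Fix a sequence $\bar G=(G_n,g^m_n)$ in $\cat B$. Its threads form a closed subspace $\Thr{\bar G}$ of $\prod_nG_n$. For threads $s$ and $t$ we write $s\sqcap t$ if $s_n\sqcap t_n$ for all $n$.

\begin{dfn}
The \emph{realisation} $|\bar G|$ is the quotient of $\Thr{\bar G}$ by the smallest closed equivalence relation containing $\sqcap$. The quotient map is denoted by $\pi$.
\end{dfn}

Thus $|\bar G|$ is compact and metrizable, and a continuous map from $\Thr{\bar G}$ to a Hausdorff space factors through $\pi$ as soon as it is constant on edges. If the $g^m_n$ are functions and $\sqcap$ is transitive on threads, then $|\bar G|$ is the quotient considered in \cite{IS}.

Fix a compatible metric $\rho$ on $|\bar G|$ and put
\begin{equation}\label{mesh}
\eps_n=\max\{\rho(\pi(s),\pi(t)):s,t\in\Thr{\bar G}\text{ and }s_n\sqcap t_n\}.
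\end{equation}

\begin{lemma}\label{Mesh}
We have $\eps_n\to0$. If $r\geq1$ and $d(s_n,t_n)\leq r$, then $\rho(\pi(s),\pi(t))\leq r\eps_n$.
\end{lemma}
\begin{proof}
By edge-preservation, the compact sets $\{(s,t):s_n\sqcap t_n\}$ decrease. The continuous function $\rho(\pi(s),\pi(t))$ vanishes on their intersection, which gives the first claim. For the second, pass a thread through each inner vertex of a path from $s_n$ to $t_n$.
\end{proof}

The spectrum ignores the edges, so some condition is needed to compare it with the realisation.

\begin{dfn}
The sequence $\bar G$ is \emph{weakly faithful} if for every $m$ there is $n\geq m$ such that, whenever $v\sqcap w$ in $G_n$, we have $p\wedge q$ for some $p\in g^m_n(v)$ and $q\in g^m_n(w)$.
\end{dfn}

Edge-faithful sequences are weakly faithful. Recall that the \emph{Hausdorff reflection} of a space $X$ is a continuous surjection of $X$ onto a Hausdorff space, through which every continuous map from $X$ to a Hausdorff space factors continuously. It is unique up to homeomorphism.

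\begin{prp}\label{Reflection}
If $\bar G$ is weakly faithful, then $|\bar G|$ is the Hausdorff reflection of $\Spec{\bar G}$.
\end{prp}
\begin{proof}
For $x\in\Spec{\bar G}$ put $\eta(x)=\pi(s)$, where $s$ is a thread contained in $x$. By Proposition~\ref{Facts}\ref{F5}, any two such threads are joined by an edge, so $\eta$ is well defined. If $p\in G_n$ and $x,y\in p^\in$ contain the threads $s$ and $t$, then $s_n\sqcap p\sqcap t_n$. Hence $\diam\eta[p^\in]\leq2\eps_n$, and $\eta$ is continuous. The upwards closure of any thread $t$ contains a point $x$, and a thread $s\subseteq x$ then satisfies $s_n\wedge t_n$ for all $n$. So $\eta(x)=\pi(t)$, and $\eta$ is onto.

Let $\phi$ be a continuous map of $\Spec{\bar G}$ onto a Hausdorff space $Z$. Then $Z$ is compact and has a countable network, so we may fix a metric on it. By Proposition~\ref{Facts}\ref{F3}, the numbers $\delta_n=\max_{p\in G_n}\diam\phi[p^\in]$ tend to $0$. For a thread $t$, the closures of the sets $\phi[t_n^\in]$ therefore decrease to a single point $\tilde\phi(t)$. If $s_n=t_n$, then $\tilde\phi(s)$ and $\tilde\phi(t)$ are within $\delta_n$ of each other, so $\tilde\phi$ is continuous.

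Suppose $s\sqcap t$ and fix $m$. Weak faithfulness gives $n$ and $p,q\in G_m$ with $s_n^\in\subseteq p^\in$, $t_n^\in\subseteq q^\in$ and $p^\in\cap q^\in\neq\emptyset$. Thus $\tilde\phi(s)$ and $\tilde\phi(t)$ are within $2\delta_m$ of each other. As $m$ was arbitrary, $\tilde\phi$ is constant on edges, and so $\tilde\phi=\psi\pi$ for some continuous $\psi$. Finally, $\tilde\phi(s)=\phi(x)$ whenever $s\subseteq x$, which means that $\phi=\psi\eta$.
\end{proof}

\begin{cor}\label{Hausdorff}
The following are equivalent.
\begin{enumerate}
\item\label{H1} $\bar G$ has a star-refining subsequence.
\item\label{H2} $\bar G$ is weakly faithful and $\Spec{\bar G}$ is Hausdorff.
\end{enumerate}
In this case $\Spec{\bar G}$ is homeomorphic to $|\bar G|$.
\end{cor}
\begin{proof}
Since star-refining morphisms form an ideal, \ref{H1} says that for every $m$ some $g^m_n$ is star-refining. This implies weak faithfulness, even with $p=q$. Given distinct points $x$ and $y$, choose $m$ so that $G_m$ refines the cover by the complements of $\{x\}$ and $\{y\}$, and let $g^m_n$ be star-refining. Take $v\in x\cap G_n$ and $w\in y\cap G_n$. If $v^\in$ met $w^\in$, then both would lie in a single $p^\in$ with $p\in G_m$, which is impossible. So \ref{H2} holds.

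Assume \ref{H2}. The identity of $\Spec{\bar G}$ factors through the map $\eta$ above, so $\eta$ is a homeomorphism. For $v\in G_n$, the $\eta$-image of $\bigcup_{w\sqcap v}w^\in$ has diameter at most $4\eps_n$, by Lemma~\ref{Mesh}. Given $m$, this is less than a Lebesgue number of the cover $\{\eta[p^\in]:p\in G_m\}$ for all large $n$. Then $g^m_n$ is star-refining, by Proposition~\ref{Facts}\ref{F4}.
\end{proof}

\section{Fra\"iss\'e sequences}\label{s.Fraisse}

\subsection{Coarse amalgamation}

A sequence $\bar G$ in $\cat C$ is \emph{cofinal} if every object of $\cat C$ receives a morphism from some $G_n$. Following \cite{BBV}, a cofinal sequence is \emph{lax-Fra\"iss\'e} if for every $f\maps H\to G_m$ in $\cat C$ there are $n\geq m$ and $u\maps G_n\to H$ in $\cat C$ with $fu\subseteq g^m_n$. It is \emph{Fra\"iss\'e} if equality can always be achieved.

\begin{dfn}
A cofinal sequence $\bar G$ in $\cat C$ is \emph{coarse-Fra\"iss\'e} if there is $r\in\omega$ with the following property. For every $m$ there is $m^*\geq m$ such that, for every $f\maps H\to G_{m^*}$ in $\cat C$, there are $n\geq m^*$ and $u\maps G_n\to H$ in $\cat C$ with
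\[
\tag{Coarse Absorption} d(g^m_{m^*}fu,\ g^m_n)\leq r.
\]
\end{dfn}

Every lax-Fra\"iss\'e sequence is coarse-Fra\"iss\'e, with $r=0$ and $m^*=m$. In all of these definitions $n$ can be taken arbitrarily large, by composing $u$ with a morphism of the sequence.

\begin{dfn}
A morphism $e\maps G'\to G$ of $\cat C$ is \emph{$r$-amalgamable} if for all $f_0\maps H_0\to G'$ and $f_1\maps H_1\to G'$ in $\cat C$ there are $u_0\maps J\to H_0$ and $u_1\maps J\to H_1$ in $\cat C$ with
\[
\tag{Coarse Amalgamation} d(ef_0u_0,\ ef_1u_1)\leq r.
\]
We say that $\cat C$ has \emph{coarse amalgamation} if the $r$-amalgamable morphisms are wide for some $r\in\omega$. It has \emph{lax-amalgamation} if for all $f_0$ and $f_1$ with a common codomain there are $u_0$ and $u_1$ with $f_0u_0\subseteq f_1u_1$, and \emph{amalgamation} if equality can always be achieved.
\end{dfn}

Amalgamation implies lax-amalgamation, which implies coarse amalgamation. By Lemma~\ref{Distance}\ref{D1}, the $r$-amalgamable morphisms form an ideal in $\cat C$.

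\begin{rmk}
The auxiliary morphism $e$ and the index $m^*$ come from weak Fra\"iss\'e theory \cite{Iva, KR, KubisWeak}, as does the pattern of the next proof. Lax-amalgamation appears in \cite{Mal}, and so does the case $r=0$ of coarse amalgamation, under the name of weak minimal amalgamation. It is used there to study conjugacy classes, and a related approximate property serves the same purpose in \cite{PoS}. Composing on the left with a star-refining morphism lowers a finite positive distance between morphisms by at least one. So if such morphisms are wide, coarse amalgamation reduces to the case $r=0$. We allow $r>0$ in order to cover the categories where they are not.
\end{rmk}

To speak about Baire category, replace $\cat C$ by a countable full subcategory which meets every isomorphism class. The sequences $(g^n_{n+1})_{n\in\omega}$ then form a closed subset of a countable power of a countable discrete set, and hence a Polish space. We say that \emph{the generic sequence} has a given property if comeagre many sequences do.

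\begin{prp}\label{Existence}
The following are equivalent.
\begin{enumerate}
\item\label{E1} $\cat C$ is directed and has coarse amalgamation.
\item\label{E2} The generic sequence in $\cat C$ is coarse-Fra\"iss\'e.
\item\label{E3} There is a coarse-Fra\"iss\'e sequence in $\cat C$.
\end{enumerate}
Moreover, the generic sequence is lax-Fra\"iss\'e if and only if $\cat C$ is directed and has lax-amalgamation.
\end{prp}
\begin{proof}
\ref{E1}$\Rightarrow$\ref{E2}: Let the $r$-amalgamable morphisms be wide. Consider the following countably many open conditions on a sequence.
\begin{itemize}
\item For a given object $G$: some $G_n$ has a morphism to $G$.
\item For a given $m$: some $g^m_k$ is $r$-amalgamable.
\item For given $m\leq k$ and $f$: if $g^m_k$ is $r$-amalgamable and $f$ has codomain $G_k$, then $d(g^m_kfu,g^m_n)\leq r$ for some $n\geq k$ and $u$.
\end{itemize}
Any finite sequence can be extended to satisfy any one of them. This follows from directedness in the first case and from wideness in the second. In the third, if the finite sequence ends at $G_l$ with $l\geq k$, we amalgamate $f_0=f$ with $f_1=g^k_l$ and put $g^l_{l+1}=u_1$. So the generic sequence satisfies all the conditions, and is coarse-Fra\"iss\'e.

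\ref{E2}$\Rightarrow$\ref{E3} is the Baire category theorem.

\ref{E3}$\Rightarrow$\ref{E1}: Directedness follows from cofinality. Given $G$, take $a\maps G_m\to G$. Any two morphisms into $G_{m^*}$ can be absorbed with the same $n$, so $ag^m_{m^*}$ is $(2r+1)$-amalgamable by Lemma~\ref{Distance}.

If $\cat C$ is directed and has lax-amalgamation, the same extension argument shows that the generic sequence is lax-Fra\"iss\'e. Conversely, suppose that lax-Fra\"iss\'e sequences are dense. Then $\cat C$ is directed. If $f_0$ and $f_1$ have a common codomain, take a lax-Fra\"iss\'e sequence with $g^0_1=f_1$. It yields $u$ and $n\geq1$ with $f_0u\subseteq f_1g^1_n$.
\end{proof}

\subsection{Uniqueness}\label{ss.uniqueness}

The next proof is an approximate back-and-forth argument, of the kind used for inverse limits of metric spaces in \cite{Mio, KubisMetric, BK}. Here the errors do not tend to zero in the graphs. We measure them in the two realisations instead, where Lemma~\ref{Mesh} makes them summable. The back-and-forth morphisms need no modulus of continuity for these metrics, because preserving edges is enough to induce a map on the realisation.

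\begin{prp}\label{Uniqueness}
Any two coarse-Fra\"iss\'e sequences in $\cat C$ have homeomorphic realisations.
\end{prp}
\begin{proof}
Let $\bar G=(G_n,g^m_n)$ and $\bar H=(H_n,h^m_n)$ be coarse-Fra\"iss\'e with a common constant $r$. Let $\pi,\eps_n$ and $\pi',\eps'_n$ be their quotient maps and the numbers from \eqref{mesh}. Below, $m^*$ refers to $\bar G$ and $n^*$ to $\bar H$. We choose increasing indices $m_k$ and $n_k$ with $\eps_{m_k},\eps'_{n_k}\leq2^{-k}$, and morphisms
\[
a_k=g^{m_k}_{m_k^*}\hat a_k\maps H_{n_k}\to G_{m_k}\qquad\text{and}\qquad b_k=h^{n_k}_{n_k^*}\hat b_k\maps G_{m_{k+1}}\to H_{n_k},
\]
such that, writing $g_k=g^{m_k}_{m_{k+1}}$ and $h_k=h^{n_k}_{n_{k+1}}$,
\begin{equation}\label{zigzag}
d(a_kb_k,g_k)\leq r\qquad\text{and}\qquad d(b_ka_{k+1},h_k)\leq r.
\end{equation}
Cofinality of $\bar H$ provides $\hat a_0$. Given $\hat a_k$, we obtain $\hat b_k$ by absorbing $\hat a_kh^{n_k}_{n_k^*}$ into $\bar G$, and then $\hat a_{k+1}$ by absorbing $\hat b_kg^{m_{k+1}}_{m_{k+1}^*}$ into $\bar H$. At every step the new index can be as large as we please.

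For $t\in\Thr{\bar H}$, choose a thread $\alpha_k(t)\in\Thr{\bar G}$ which passes through a vertex of $a_k(t_{n_k})$ and depends only on $t_{n_k}$. For $s\in\Thr{\bar G}$, choose $\beta_k(s)\in\Thr{\bar H}$ which passes through a vertex of $b_k(s_{m_{k+1}})$ and depends only on $s_{m_{k+1}}$. The maps $\alpha_k$ and $\beta_k$ are locally constant.

By \eqref{zigzag}, both $a_kh_k$ and $g_ka_{k+1}$ are within $r$ of $a_kb_ka_{k+1}$, so they are within $2r+1$ of each other. We have
\[
\alpha_k(t)_{m_k}\in a_kh_k(t_{n_{k+1}})\qquad\text{and}\qquad\alpha_{k+1}(t)_{m_k}\in g_ka_{k+1}(t_{n_{k+1}}).
\]
By Lemma~\ref{Distance}\ref{D4}, these two vertices are at distance at most $2r+3$. By Lemma~\ref{Mesh}, the uniform distance between $\pi\alpha_k$ and $\pi\alpha_{k+1}$ is then at most $(2r+3)2^{-k}$. So $\pi\alpha_k$ converges uniformly to a continuous map. If $t\sqcap t'$, then $\alpha_k(t)_{m_k}\sqcap\alpha_k(t')_{m_k}$ for all $k$, so the limit is constant on edges. It therefore equals $\phi\pi'$ for a continuous $\phi\maps|\bar H|\to|\bar G|$. In the same way, $\pi'\beta_k$ converges uniformly to $\psi\pi$ for a continuous $\psi\maps|\bar G|\to|\bar H|$.

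Finally, $\beta_k(\alpha_{k+1}(t))_{n_k}\in b_ka_{k+1}(t_{n_{k+1}})$ and $t_{n_k}\in h_k(t_{n_{k+1}})$. By \eqref{zigzag}, these vertices are at distance at most $r+2$. Using Lemma~\ref{Mesh}, then the uniform convergence of $\pi'\beta_k$, and then the continuity of $\psi$, we get
\[
\pi'(t)=\lim_k\pi'\beta_k\alpha_{k+1}(t)=\lim_k\psi\pi\alpha_{k+1}(t)=\psi\phi\pi'(t).
\]
So $\psi\phi$ is the identity. The same argument applied to $\alpha_k\beta_k$ shows that $\phi\psi$ is the identity.
\end{proof}

\subsection{Witnessed edges}\label{ss.reduced}

To return from realisations to spectra we need weak faithfulness. It can always be arranged by discarding edges.

\begin{dfn}
An edge $p\sqcap q$ of an object $G$ is \emph{witnessed} in $\cat C$ if $p,q\in f(v)$ for some $f\maps H\to G$ in $\cat C$ and some $v\in H$. The category is \emph{reduced} if all edges of all its objects are witnessed.
\end{dfn}

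For instance, $\cat C$ is reduced if edge-witnessing morphisms are wide.

\begin{lemma}\label{Reduction}
Deleting all edges which are not witnessed turns $\cat C$ into a reduced subcategory $\cat C^\circ$ of $\cat B$. It has the same sequences, the same spectra and the same lax-Fra\"iss\'e sequences as $\cat C$.
\end{lemma}
\begin{proof}
We rename vertices if necessary, so that distinct objects stay distinct. Loops are witnessed by identities. If $f$ witnesses $p\sqcap q$ in $G$ and $e\maps G\to K$ is in $\cat C$, then $ef$ witnesses every pair in $e(p)\times e(q)$. So the morphisms remain edge-preserving. The definitions of the spectrum and of a lax-Fra\"iss\'e sequence do not mention edges.
\end{proof}

\begin{lemma}\label{Typical}
\leavevmode
\begin{enumerate}
\item\label{T1} If $\cat C$ is reduced, then every lax-Fra\"iss\'e sequence is edge-faithful, and the generic sequence is weakly faithful.
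\item\label{T2} If star-refining morphisms are wide, then every lax-Fra\"iss\'e sequence and the generic sequence have star-refining subsequences.
\item\label{T3} If a cofinal sequence has a star-refining subsequence, then star-refining morphisms are wide.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{T1}: For $f\maps H\to G$ put $W(f)=\bigcup_{v\in H}f(v)\times f(v)$. Co-injectivity of $u$ gives $W(f)\subseteq W(fu)$. If $\bar G$ is lax-Fra\"iss\'e and $f$ witnesses an edge $p\sqcap q$ of $G_m$, then $fu\subseteq g^m_n$ implies $(p,q)\in W(g^m_n)$, and so $p\wedge q$.

For the generic sequence, fix $m$ and a finite sequence ending at $G_n$, where $n\geq m$. Suppose that $g^m_n(v)\times g^m_n(w)\nsubseteq W(g^m_n)$ for some edge $v\sqcap w$ of $G_n$. Let $g^n_{n+1}$ be a morphism witnessing this edge. Then $W(g^m_{n+1})$ is a strictly larger subset of $G_m\times G_m$. After finitely many such steps no such edge is left, and then the last level is as required for $m$ in the definition of weak faithfulness. So this requirement holds on a dense open set of sequences.

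\ref{T2}: A lax-Fra\"iss\'e sequence absorbs a star-refining morphism into $G_m$, so some $g^m_n$ contains a star-refining morphism and is itself star-refining. For each $m$, the existence of such an $n$ is also a dense open condition.

\ref{T3}: Compose a morphism $G_m\to G$ with a star-refining $g^m_n$.
\end{proof}

For lax-Fra\"iss\'e sequences, \ref{T2} is an instance of \cite[Proposition~4.31]{BBV}, as is \ref{T3}.

\subsection{Recognition}\label{ss.recognition}

We now turn to Question~\ref{q2}. In a full category, two sequences with the same spectrum are linked by the inclusions between their covers. Inclusion relations are composed in a similar way in \cite[\S3]{Mal}, and for isomorphic sequences in an abstract category there is an exact analogue of the following in \cite[\S4]{KubisWeak}.

\begin{prp}\label{Recognition}
Let $\cat C$ be a reduced full subcategory of $\cat B\cap\cat E$, and let $\bar G$ be a lax-Fra\"iss\'e sequence in $\cat C$. The following are equivalent.
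\begin{enumerate}
\item\label{R1} $\cat C$ has lax-amalgamation.
\item\label{R2} Every edge-faithful sequence in $\cat C$ whose spectrum is homeomorphic to $\Spec{\bar G}$ is lax-Fra\"iss\'e.
\end{enumerate}
\end{prp}
\begin{proof}
By Lemma~\ref{Typical}, $\bar G$ is edge-faithful.

\ref{R1}$\Rightarrow$\ref{R2}: Let $\bar H=(H_n,h^m_n)$ be edge-faithful, and identify $\Spec{\bar H}$ with $\Spec{\bar G}$ by a homeomorphism. Fix $m$. We claim that, for all large $k$, the inclusion relation
\[
a(q)=\{p\in H_m:q^\in\subseteq p^\in\},\qquad q\in G_k,
\]
is a morphism of $\cat C$. By Proposition~\ref{Facts}\ref{F3}, it is co-surjective for large $k$. It is then co-injective, since $a(q)=\{p\}$ whenever $q^\in$ contains a point covered by $p^\in$ alone. It is edge-preserving because $\bar G$ is edge-faithful. If $p\sqcap p'$ in $H_m$, then $p^\in\cap p'^\in$ is non-empty, so it contains $q^\in$ for some $q$ on each sufficiently late level of $\bar G$. Hence $a$ is edge-witnessing for large $k$, and the claim follows from fullness. The same holds with the two sequences interchanged. In particular, $\bar H$ is cofinal.

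Let $f\maps K\to H_m$ be in $\cat C$, and take an inclusion morphism $a\maps G_k\to H_m$. Lax-amalgamation gives $u\maps J\to K$ and $v\maps J\to G_k$ with $fu\subseteq av$. Since $\bar G$ is lax-Fra\"iss\'e, there is $w\maps G_l\to J$ with $vw\subseteq g^k_l$. Take an inclusion morphism $b\maps H_n\to G_l$ with $n>m$. Then
\[
f(uwb)\subseteq avwb\subseteq ag^k_lb\subseteq h^m_n.
\]
The last step holds by Proposition~\ref{Facts}\ref{F4}, as $p\in ag^k_lb(q)$ implies $q^\in\subseteq p^\in$.

\ref{R2}$\Rightarrow$\ref{R1}: Let $f_0$ and $f_1$ have a common codomain, and take a morphism $c$ from some $G_n$ to the domain of $f_1$. The sequence with consecutive morphisms $f_1c,\ g^n_{n+1},\ g^{n+1}_{n+2},\dots$ shares a subsequence with $\bar G$, so it has the same spectrum. It is edge-faithful because $f_1c$ is edge-surjective. Hence it is lax-Fra\"iss\'e, and $f_0u\subseteq f_1cg^n_l$ for some $u$ and $l$.
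\end{proof}

\subsection{The Fra\"iss\'e theorem}

We can now put everything together. Spaces are identified up to homeomorphism.

\begin{thm}\label{Main}
Let $\cat C$ be a subcategory of $\cat B$.
\begin{enumerate}
\item\label{M1} There is a coarse-Fra\"iss\'e sequence in $\cat C$ if and only if $\cat C$ is directed and has coarse amalgamation. This holds whenever there is a lax-Fra\"iss\'e sequence.
\item\label{M2} The generic sequence is lax-Fra\"iss\'e if and only if $\cat C$ is directed and has lax-amalgamation.
\end{enumerate}
Assume now that $\cat C$ is directed and has coarse amalgamation.
\begin{enumerate}[resume]
\item\label{M3} All coarse-Fra\"iss\'e sequences have the same realisation $\Lim C$, which is a metrizable compactum.
\item\label{M4} If star-refining morphisms are wide, then $\Lim C$ is the spectrum of every lax-Fra\"iss\'e sequence and of the generic sequence.
\item\label{M5} If $\cat C$ is reduced, then $\Lim C$ is the Hausdorff reflection of the spectrum of every lax-Fra\"iss\'e sequence and of the generic sequence. If, in addition, star-refining morphisms are not wide, then none of these spectra is Hausdorff.
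\item\label{M6} Suppose that $\cat C$ is reduced and full in $\cat B\cap\cat E$, that it has lax-amalgamation, and that star-refining morphisms are wide. Then a sequence in $\cat C$ is lax-Fra\"iss\'e if and only if it is edge-faithful and its spectrum is $\Lim C$.
\end{enumerate}
\end{thm}
\begin{proof}
Parts \ref{M1} and \ref{M2} are Proposition~\ref{Existence}, and \ref{M3} is Proposition~\ref{Uniqueness}. Lax-Fra\"iss\'e sequences and the generic sequence are coarse-Fra\"iss\'e, so their realisation is $\Lim C$. Now \ref{M4} follows from Lemma~\ref{Typical}\ref{T2} and Corollary~\ref{Hausdorff}.

If $\cat C$ is reduced, these sequences are weakly faithful by Lemma~\ref{Typical}\ref{T1}, and Proposition~\ref{Reflection} gives the first claim of \ref{M5}. If one of them has a Hausdorff spectrum, it has a star-refining subsequence by Corollary~\ref{Hausdorff}, so star-refining morphisms are wide by Lemma~\ref{Typical}\ref{T3}.

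In \ref{M6}, lax-Fra\"iss\'e sequences exist by \ref{M2}. They are edge-faithful by Lemma~\ref{Typical}\ref{T1}, and have spectrum $\Lim C$ by \ref{M4}. The converse is Proposition~\ref{Recognition}.
\end{proof}

We call $\Lim C$ the \emph{Fra\"iss\'e limit} of $\cat C$. Under the hypotheses of \cite[Theorem~4.34]{BBV}, it is the limit defined there, by \ref{M4}. Since every category can be reduced, we obtain a statement with no hypotheses on $\cat C$.

\begin{cor}\label{NoHypotheses}
Let $\bar G$ be a lax-Fra\"iss\'e sequence in a subcategory $\cat C$ of $\cat B$. The spectra of all lax-Fra\"iss\'e sequences in $\cat C$, and of the generic sequence, have the same Hausdorff reflection as $\Spec{\bar G}$. If $\Spec{\bar G}$ is Hausdorff, they are all homeomorphic to $\Spec{\bar G}$.
\end{cor}
\begin{proof}
By Lemma~\ref{Reduction}, we may replace $\cat C$ by $\cat C^\circ$. Now apply parts \ref{M1}, \ref{M5} and \ref{M4} of Theorem~\ref{Main}.
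\end{proof}

\section{Examples}\label{s.examples}

Coarse-Fra\"iss\'e sequences need not be faithful in any sense, and may even consist of functions. So $\Lim C$ can often be computed in a much simpler category, by means of the following lemma. Call a subcategory $\cat D\subseteq\cat C$ \emph{cofinal} if every object of $\cat C$ receives a morphism of $\cat C$ from an object of $\cat D$.

\begin{lemma}\label{Domination}
Let $\cat D\subseteq\cat C$ be cofinal.
\begin{enumerate}
\item\label{Dom1} Suppose that for every $f$ in $\cat C$ with codomain in $\cat D$ there is $u$ in $\cat C$ such that $fu$ contains a morphism of $\cat D$. Then every coarse-Fra\"iss\'e sequence in $\cat D$ is coarse-Fra\"iss\'e in $\cat C$.
\item\label{Dom2} Suppose that $\cat D$ is full in $\cat C$. If one of the two categories has a coarse-Fra\"iss\'e sequence, then both do, and $\Lim C=\Lim D$.
\end{enumerate}
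\end{lemma}
\begin{proof}
For \ref{Dom1}, absorb the morphism of $\cat D$ contained in $fu$ and use Lemma~\ref{Distance}\ref{D2}. In \ref{Dom2}, the hypothesis of \ref{Dom1} holds. Conversely, directedness and coarse amalgamation pass from $\cat C$ to $\cat D$, as all the morphisms which they provide can be precomposed with morphisms from objects of $\cat D$.
\end{proof}

\subsection{The pseudoarc}

Let $\cat P$ be the full subcategory of $\cat B$ on paths. Its morphisms are edge-surjective, and the edge-witnessing and star-refining ones are wide \cite[Proposition~3.8 and Lemma~3.12]{BBV}. It is directed and has amalgamation, as is deduced from \cite{IS} in \cite[\S6.2]{BBV}. Its Fra\"iss\'e limit is the pseudoarc, by \cite[\S4]{BM}.

\begin{thm}\label{Pseudoarc}
Let $\bar G$ be a sequence in $\cat P$. The following are equivalent.
\begin{enumerate}
\item\label{P1} $\bar G$ is lax-Fra\"iss\'e;
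\item\label{P2} $\bar G$ is coarse-Fra\"iss\'e and has a star-refining subsequence;
\item\label{P3} $\Spec{\bar G}$ is homeomorphic to the pseudoarc.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma~\ref{Typical}\ref{T2} gives \ref{P1}$\Rightarrow$\ref{P2}, while Corollary~\ref{Hausdorff} and Theorem~\ref{Main}\ref{M3} give \ref{P2}$\Rightarrow$\ref{P3}. Assume \ref{P3}. If $p^\in\cap q^\in$ were empty for two consecutive vertices of some $G_n$, the two sides of this edge would disconnect the spectrum. So $\bar G$ is edge-faithful, and \ref{P1} follows from Theorem~\ref{Main}\ref{M6}.
\end{proof}

The implication \ref{P3}$\Rightarrow$\ref{P1} answers the question at the end of \cite[\S6.2]{BBV}. In the other formulation given there, the sub-Fra\"iss\'e sequences of \cite{BM} in $\cat P$ are all lax-Fra\"iss\'e.

\subsection{Full categories}

For full categories with enough star-refining morphisms, coarse amalgamation is automatic. In the connected case, the two results below are counterparts for graphs and relations of the results of Barto\v{s} and Kubi\'s \cite{BK} on surjections between connected polyhedra.

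\begin{thm}\label{Classification}
Let $\cat C$ be a directed full subcategory of $\cat B\cap\cat E$ in which star-refining morphisms are wide. Then $\cat C$ has coarse amalgamation, so $\Lim C$ is the spectrum of the generic sequence.
\begin{enumerate}
\item\label{C1} If the graphs in $\cat C$ have unboundedly many components, then $\Lim C$ is the Cantor space.
\item\label{C2} Otherwise $\Lim C$ is a finite disjoint union of points and pseudoarcs.
\end{enumerate}
All of these spaces occur.
\end{thm}
\begin{proof}
In each case we find a full subcategory $\cat D$ of $\cat B\cap\cat E$ which has a Fra\"iss\'e sequence with the stated realisation, such that every object of either category receives an edge-surjective morphism from an object of the other. Then both are cofinal in the full subcategory on the union of their objects, and Lemma~\ref{Domination}\ref{Dom2} applies twice. The categories $\cat D$ themselves show that all the spaces occur.

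\ref{C1}: Let $\cat D$ consist of the discrete graphs. Its limit is the Cantor space \cite[Theorem~5.2]{BBV}. A graph with enough components maps onto any given discrete graph. Conversely, the membership relation is an edge-witnessing morphism onto a graph $G$ from the discrete graph on the non-empty cliques of $G$.

\ref{C2}: Take a cofinal sequence $\bar G$ of star-refining morphisms in $\cat C$. Morphisms induce surjections on components. After discarding finitely many terms, we may therefore assume that every $G_n$ has components $G_n^1,\dots,G_n^k$, and that $g^m_n$ maps $G_n^i$ onto $G_m^i$. We may also assume that $G_n^i$ has at least two vertices for $i\leq l$ and is a singleton for $i>l$, where $l$ does not depend on $n$.

Let $i\leq l$. By Proposition~\ref{Facts}\ref{F3}, there are two distinct points of the spectrum whose threads run through the graphs $G^i_n$. By Corollary~\ref{Hausdorff}, these threads have distinct images in $|\bar G|$. So the diameter of $G_n^i$ tends to infinity, by Lemma~\ref{Mesh}.

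Let $\cat D$ consist of the disjoint unions of $k-l$ singletons and $l$ paths with at least two vertices. Every connected graph is the image of a path under a walk which traverses all edges. Conversely, a connected graph of large diameter maps onto any given path by a truncated distance function. So $\cat C$ and $\cat D$ are related as required. A morphism of $\cat D$ is bijective on components, and by co-injectivity it matches singletons with singletons. Hence we get a Fra\"iss\'e sequence in $\cat D$ by taking the disjoint union of $k-l$ constant sequences of singletons and $l$ copies of a Fra\"iss\'e sequence in $\cat P$ with no singleton terms. Its realisation consists of $k-l$ points and $l$ pseudoarcs.
\end{proof}

By contrast, the only connected graphs to which \cite[Theorem~4.34]{BBV} applies in this setting are paths.

\begin{prp}
Let $\cat C$ be as in Theorem~\ref{Classification}, with all objects connected. Then $\cat C$ has lax-amalgamation if and only if all its objects are paths.
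\end{prp}
\begin{proof}
We may assume that some object is not a singleton. By the previous proof, every path then receives a morphism from an object of $\cat C$. So if all objects are paths, $\cat C$ inherits amalgamation from $\cat P$.

Suppose that $\cat C$ has lax-amalgamation. Let $G\in\cat C$, and let $f_i\maps P_i\to G$, for $i=0,1$, be walks which traverse all edges, viewed as functions on paths. Then there are a connected graph $J$ and morphisms $u_i\maps J\to P_i$ with $f_0u_0\subseteq f_1u_1$. Choose a function $v_0\subseteq u_0$, and then a function $v_1\subseteq u_1$ with $f_0v_0=f_1v_1$. Both are edge-preserving, and both are onto because the $u_i$ are co-injective.

Lift $f_0$ and $f_1$ to the universal covering tree of $G$, ignoring loops. As $J$ is connected, the two resulting lifts of $f_0v_0$ differ by a deck transformation. So the lifts of $f_0$ and $f_1$ visit the same number of vertices. If $G$ had a cycle, the covering tree would be infinite, and we could violate this by prolonging one of the walks. Thus $G$ is a tree.

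Suppose that $G$ has three leaves $a,b,c$. Choose the walks so that they visit each of these exactly once, $f_0$ in the order $a,b,c$ and $f_1$ in the order $a,c,b$. Take a path in $J$ which starts over $a$ and ends at its first vertex over $\{b,c\}$. Its image in $P_0$ shows that it ends over $b$, and its image in $P_1$ shows that it ends over $c$. This contradiction shows that $G$ is a path.
\end{proof}

\subsection{The Menger curve}

Let $\cat M$ be the category of connected graphs and monotone morphisms, and let $\cat M_0$ be its subcategory of functions. Panagiotopoulos and Solecki \cite{PS} proved that $\cat M_0$ is directed and has amalgamation, and that the realisation of its Fra\"iss\'e sequence is the Menger curve.

\begin{thm}
There is no Fra\"iss\'e sequence in $\cat M$. Nevertheless, $\cat M$ has coarse amalgamation, and the spectrum of the generic sequence in $\cat M$ is the Menger curve.
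\end{thm}
\begin{proof}
A Fra\"iss\'e sequence would have a term $G$ with an edge $p\sqcap q$, where $p\neq q$, and any two morphisms into $G$ could be amalgamated. For $i=1,2$, form $H_i$ by deleting this edge and adding $i$ new vertices, each adjacent only to $p$ and $q$. Let $f_i\maps H_i\to G$ fix the old vertices and send the new ones to $\{p,q\}$. This is a morphism of $\cat M$. If $u\maps J\to H_i$ is monotone, then $\{v:p,q\in f_iu(v)\}$ is the $u$-preimage of the set of new vertices. It is connected for $i=1$ and disconnected for $i=2$. So $f_1$ and $f_2$ cannot be amalgamated.

Now let $f\maps H\to G$ be any morphism of $\cat M$. Put $J=\{(v,p):p\in f(v)\}$, with $(v,p)\sqcap(w,q)$ if and only if $v\sqcap w$. Then $J$ is connected and the projection $u\maps J\to H$ is monotone. The projection $J\to G$ is an edge-preserving surjection contained in $fu$, and it is monotone because $f$ is. By Lemma~\ref{Domination}\ref{Dom1}, the Fra\"iss\'e sequence of $\cat M_0$ is coarse-Fra\"iss\'e in $\cat M$. Star-refining morphisms are wide in $\cat M$ by \cite[Lemma~3.12]{BBV}, so Theorem~\ref{Main} completes the proof.
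\end{proof}

\subsection{Complete graphs}

We next show that the Hausdorff reflection in Corollary~\ref{NoHypotheses} cannot be replaced by the spectrum. Let $\cat K$ be the full subcategory of $\cat B$ on complete graphs. It is directed. Call one of its morphisms \emph{rich} if every non-empty subset of the codomain is the image of at least two vertices. Rich morphisms are edge-witnessing and wide, and by co-injectivity they form an ideal.

\begin{lemma}\label{Complete}
The category $\cat K$ has amalgamation. Let $\bar G$ be a sequence in $\cat K$.
\begin{enumerate}
\item\label{K1} If $\bar G$ has a rich subsequence, then it is Fra\"iss\'e and its spectrum is uncountable.
\item\label{K2} If for every $m$ the number of $q\in G_n$ with $g^m_n(q)=G_m$ is unbounded in $n$, then $\bar G$ is lax-Fra\"iss\'e.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f\maps H\to G$ be in $\cat K$, and for each $p\in G$ fix $\sigma(p)\in H$ with $f(\sigma(p))=\{p\}$. Let $g\maps J\to G$ be a composition of $j\geq1$ rich morphisms, where $2^j\geq|H|$. Every non-empty subset of $G$ is the $g$-image of at least $2^j$ vertices, so there are distinct $q_v\in J$ with $g(q_v)=f(v)$, for $v\in H$. Put $u(q_v)=\{v\}$, and $u(q)=\sigma[g(q)]$ for all other $q$. Then $u$ is a morphism and $fu=g$. This proves amalgamation and the absorption in \ref{K1}.

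For \ref{K2}, take $G=G_m$ and $g=g^m_n$ such that there are distinct $q_v$ with $g(q_v)=G$. The same formula then gives $fu\subseteq g$. In both cases the graphs $G_n$ are unbounded in size, so the sequence is cofinal.

Finally, a rich sequence has continuum many threads with $g^n_{n+1}(t_{n+1})=\{t_n\}$ for all $n$, and each of them is a point of the spectrum.
\end{proof}

So $\cat K$ satisfies all the hypotheses of \cite[Theorem~4.34]{BBV} except the one on star-refining morphisms. Recall that a space is \emph{irreducible} if any two non-empty open sets meet. By Lemma~\ref{Typical}\ref{T1}, lax-Fra\"iss\'e sequences in $\cat K$ have irreducible spectra.

\begin{xpl}\label{Countable}
Let $G_0\subsetneq G_1\subsetneq\cdots$ be complete graphs. Put $g^m_n(q)=\{q\}$ if $q\in G_m$, and $g^m_n(q)=G_m$ otherwise. This sequence is lax-Fra\"iss\'e, by Lemma~\ref{Complete}\ref{K2}. The upwards closure of a thread which is not eventually constant is the whole poset, which is not a point. So the spectrum is countable.
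\end{xpl}

\begin{thm}\label{ManySpectra}
Every infinite irreducible second-countable compact $\mathsf T_1$ space is the spectrum of a lax-Fra\"iss\'e sequence in $\cat K$. There are continuum many such spaces up to homeomorphism.
\end{thm}
\begin{proof}
Such a space $X$ is the spectrum of a sequence $\bar G$ in $\cat B$, as is every non-empty second-countable compact $\mathsf T_1$ space \cite[Proposition~4.20]{BBV}. By irreducibility, the graphs $G_n$ are complete and $U=\bigcap_{p\in G_m}p^\in$ is non-empty. As $X$ has no isolated points, $U$ is infinite. Let $F\subseteq U$ be finite. For large $n$, the level $G_n$ refines each of the covers $\{X\setminus\{x\},\ (U\setminus F)\cup\{x\}\}$, where $x\in F$. Then $q^\in\subseteq U$ for at least $|F|$ vertices $q\in G_n$. So $\bar G$ is lax-Fra\"iss\'e, by Proposition~\ref{Facts}\ref{F4} and Lemma~\ref{Complete}\ref{K2}.

For a metrizable continuum $Z$, give $Z\times\omega$ the topology whose proper closed sets are the compact subsets of the usual product. This space is infinite, irreducible, second-countable, compact and $\mathsf T_1$. Its maximal connected proper closed subsets are copies of $Z$, so it determines $Z$.
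\end{proof}

\subsection{Trees of covers}

Theorem~\ref{Main} describes when lax-Fra\"iss\'e sequences are generic, and when their spectra are Hausdorff. One might hope for similar criteria for their mere existence, and for the uniqueness of their spectra. We show that there are none.

For $s\in\omega^{<\omega}$ choose pairwise disjoint non-empty finite sets $A_s\subseteq(0,1)$ such that, for every $\eps>0$, all but finitely many of them are $\eps$-dense. Put
\[
F_s=\{0,1\}\cup\bigcup_{t\subseteq s}A_t,
\]
so that $F_s\subseteq F_t$ if and only if $s\subseteq t$. We view $F_s$ as a path in its natural order. For $x\in F_s$, let $I_s(x)$ be the component of $x$ in $[0,1]\setminus(F_s\setminus\{x\})$. These intervals form a minimal open cover of $[0,1]$ whose overlap graph is $F_s$. Define
\[
\iota^s_t(y)=\{x\in F_s:I_t(y)\subseteq I_s(x)\},\qquad y\in F_t.
\]
This relation is a morphism whenever it is co-surjective. For fixed $s$, it is a star-refining morphism for all but finitely many $t$.

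Let $\cat R\subseteq\cat P$ be the countable category of all morphisms $f\maps F_t\to F_s$ with $f\subseteq\iota^s_t$. Call such an $f$ \emph{exact} if $I_s(x)=\bigcup\{I_t(y):x\in f(y)\}$ for every $x\in F_s$. In this case the endpoints of each $I_s(x)$ belong to $F_t$. Also, each $y\in F_t$ lies in no interval of its cover other than $I_t(y)$. It follows that
\[
f\text{ is exact}\qquad\Leftrightarrow\qquad s\subseteq t\ \text{ and }\ f=\iota^s_t.
\]
Exact morphisms are closed under composition, and if $ff'$ is exact then so is $f$.

\begin{lemma}\label{Branches}
Let $(F_{s_n},g^m_n)$ be a sequence in $\cat R$. The following are equivalent.
\begin{enumerate}
\item\label{B1} It is lax-Fra\"iss\'e in $\cat R$.
\item\label{B2} For every $m$ there are infinitely many $t$ such that $\iota^{s_m}_tu\subseteq g^m_n$ for some $n>m$ and some $u\maps F_{s_n}\to F_t$ in $\cat R$.
\item\label{B3} All $g^m_n$ are exact, and the lengths of the $s_n$ tend to infinity.
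\end{enumerate}
\end{lemma}
\begin{proof}
Clearly \ref{B1} implies \ref{B2}. Assume \ref{B2}, and let $z\in I_{s_m}(x)$. Choose $t$, $n$ and $u$ as in \ref{B2}, such that every $I_t(y)$ which contains $z$ lies inside $I_{s_m}(x)$. Take $w$ with $z\in I_{s_n}(w)$. Then $x\in\iota^{s_m}_tu(w)\subseteq g^m_n(w)$. So there is $y\in g^{m+1}_n(w)$ with $x\in g^m_{m+1}(y)$, and we have $z\in I_{s_{m+1}}(y)$. This shows that $g^m_{m+1}$ is exact. The sequence has morphisms onto arbitrarily large paths, so it is not eventually constant, and \ref{B3} follows.

Assume \ref{B3}. For every $t$, the relation $\iota^t_{s_n}$ is a morphism for large $n$. Any $f\maps F_t\to F_{s_m}$ in $\cat R$ then satisfies $f\iota^t_{s_n}\subseteq\iota^{s_m}_{s_n}=g^m_n$, which proves \ref{B1}.
\end{proof}

We identify a full subcategory of a countable category with its set of objects, so that the full subcategories form a compact metrizable space. Recall that the set of ill-founded trees on $\omega$ is complete analytic, and in particular not Borel \cite[Theorem~27.1]{Kec}.

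\begin{thm}\label{NotBorel}
\leavevmode
\begin{enumerate}
\item\label{N1} The full subcategories of $\cat R$ which have a lax-Fra\"iss\'e sequence form a complete analytic set.
\item\label{N2} There are a countable category $\cat U\subseteq\cat B$ and a continuous map $T\mapsto\cat U_T$, from trees on $\omega$ to full subcategories of $\cat U$, with the following properties. Every $\cat U_T$ has a lax-Fra\"iss\'e sequence, and all its lax-Fra\"iss\'e sequences have homeomorphic spectra if and only if $T$ is well-founded.
\end{enumerate}
\end{thm}
\begin{proof}
\ref{N1}: The set is analytic, because being lax-Fra\"iss\'e is a Borel condition on a subcategory together with a sequence. Given a tree $T$, add to it all sequences of length at most one, and take the corresponding full subcategory of $\cat R$. This category is infinite, so its lax-Fra\"iss\'e sequences satisfy condition \ref{B2} of Lemma~\ref{Branches}. By that lemma, such a sequence exists if and only if $T$ has an infinite branch.

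\ref{N2}: Let $Z$ be the set of non-empty finite sequences of zeros, and let $K_s$ be the complete graph on $F_s\times\{0\}$. The objects of $\cat U$ are the disjoint unions $F_s\sqcup K_s$. Its morphisms into $F_s\sqcup K_s$ are the unions $f\sqcup k$ with $f$ in $\cat R$ and $k$ in $\cat K$, subject to one restriction:
\begin{center}
if $s\in Z$ and $f$ is exact but not an identity, then $k$ is rich.
\end{center}
To see that this is a category, suppose that the restriction applies to $ff'$. Then $f$ is exact. Either $f$ is not an identity and $k$ is rich, or $f'=ff'$ and $k'$ is rich. In both cases $kk'$ is rich.

Let $\cat U_T$ be the full subcategory indexed by $T^*=Z\cup\{1^\frown s:s\in T\}$. A sequence in $\cat U_T$ has a path part in $\cat R$ and a complete part in $\cat K$, and its spectrum is the disjoint union of their spectra.

If both parts are lax-Fra\"iss\'e, then so is the sequence. Indeed, given $f\sqcup k$, choose a rich $e$ into the domain of $k$. Absorb $f$ using some $u$, and $ke$ using some $w$, at a common level. As $ew$ is rich, $u\sqcup ew$ is a morphism of $\cat U_T$, and it absorbs $f\sqcup k$. Cofinality follows in the same way. In particular, by Lemmas~\ref{Complete} and \ref{Branches}, we obtain a lax-Fra\"iss\'e sequence by combining exact and rich morphisms along a sufficiently sparse subset of $Z$.

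Suppose that $T$ is ill-founded. Along an infinite branch of $T^*\setminus Z$ the restriction is void, so we can combine the exact morphisms with the sequence from Example~\ref{Countable}. This is a second lax-Fra\"iss\'e sequence. In both sequences the path part has a Hausdorff spectrum, by Corollary~\ref{Hausdorff}. So the first spectrum has an uncountable irreducible subspace and the second does not.

Suppose that $T$ is well-founded, and take any lax-Fra\"iss\'e sequence in $\cat U_T$. For fixed $s$ and all but finitely many $t$, there is a morphism $\iota^s_t\sqcup k$ with $k$ rich. Hence the path part satisfies condition \ref{B2} of Lemma~\ref{Branches}, and therefore \ref{B3}. Up to repetitions, it is then a subsequence of the exact sequence along $Z$, which determines its spectrum. By the restriction, the complete part has a rich subsequence, so it is Fra\"iss\'e in $\cat K$. This determines its spectrum too, since any two Fra\"iss\'e sequences in a subcategory of $\cat B$ have homeomorphic spectra \cite[Proposition~4.32]{BBV}.
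\end{proof}

A condition on a countable category which quantifies only over objects, morphisms and natural numbers is Borel. This covers directedness, wideness and all the amalgamation properties considered here. By Theorem~\ref{NotBorel}, no such condition characterises the existence of lax-Fra\"iss\'e sequences, or the uniqueness of their spectra.

\section{Concluding remarks}\label{s.concluding}

\subsection{Non-Hausdorff limits}

A non-Hausdorff spectrum can still be unique, as happens in $\cat U_T$ for well-founded $T$. Theorem~\ref{NotBorel} rules out a Borel description of such categories in general, but it says nothing about those which are full in $\cat B\cap\cat E$. Let $\cat C$ be a reduced directed full subcategory of $\cat B\cap\cat E$ with amalgamation, in which star-refining morphisms are not wide. We have not been able to decide whether $\cat C$ must behave like $\cat K$, that is, whether it always has two lax-Fra\"iss\'e sequences with non-homeomorphic spectra.

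\subsection{Recognition in other categories}

In the implication \ref{R1}$\Rightarrow$\ref{R2} of Proposition~\ref{Recognition}, fullness serves only to find morphisms of $\cat C$ inside the inclusion relations between the two sequences of covers. The implication therefore holds in any reduced category with lax-amalgamation where this can be done for some homeomorphism between the spectra. For categories of monotone or confluent morphisms this becomes an approximation problem for covers of the limit, which we have not pursued.

\end{document}
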